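\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\b{\mathfrak{b}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\Z{\mathcal{Z}}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Valuations and Hilbert--Samuel functions of flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert--Samuel function, flat homomorphism, Lech--Hironaka problem, valuation, Newton polyhedron}
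\subjclass[2020]{Primary: 13D40, 13B40; Secondary: 13H15, 13A18}

\begin{abstract}
Lech and Hironaka asked whether the Hilbert--Samuel function can only grow under a flat local homomorphism $A\to B$. We prove this in all degrees below the order of $A$, that is, below the least degree of a relation among generators of its maximal ideal. There is no condition on the closed fiber, the characteristic or the residue fields. The case of degree one is Lech's theorem of 1964 on embedding dimensions. In characteristic zero we obtain Hironaka's inequality in all degrees when $A$ is defined by the monomials lying on or above a simplex. The problem for arbitrary $A$ in higher degrees remains open.
\end{abstract}

\maketitle

\section*{Introduction}

In this note we use valuations to bound individual values of the Hilbert--Samuel function of a flat extension, and we obtain new cases of a problem of Lech and Hironaka.

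All local rings are Noetherian. For a local ring $(R,\m)$ with residue field $k$ put $H_R(j)=\dim_k \m^j/\m^{j+1}$. The {\it sum transforms} of this function are
$$H_R^{(0)}=H_R,\qquad H_R^{(i+1)}(j)=H_R^{(i)}(0)+\cdots+H_R^{(i)}(j).$$
Thus $H^{(1)}_R(j)$ is the length of $R/\m^{j+1}$, and its leading term gives the multiplicity $e(R)$.

Let $(A,\m)\to(B,\n)$ be a flat local homomorphism and let $d=\dim B/\m B$. Lech \cite{Lech60} asked whether $e(A)\le e(B)$. In \cite{Lech64} he raised the finer question of whether there is an $i$ such that
\begin{equation}\label{equ-LH}
H_A^{(d+i)}(j)\le H_B^{(i)}(j)
\end{equation}
for all $j$. Hironaka \cite{Hironaka}, who used these functions to measure singularities, asked whether one can always take $i=1$. The inequality for one value of $i$ implies it for all larger values, so $i=0$ is the strongest form. The inequality $e(A)\le e(B)$ has recently been proved in general \cite{OpenAI}, but it concerns only the leading term as $j\to\infty$. At the other end, Lech \cite{Lech64} proved \eqref{equ-LH} for $j=1$. This is his theorem that the embedding dimension of $B$ is at least $d$ plus that of $A$.

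Let $r$ be the embedding dimension of $A$. The {\it order} of $A$, written $\ord A$, is the first degree in which $H_A$ differs from the Hilbert function of a polynomial ring in $r$ variables. It is always at least $2$. Our principal result (Corollary \ref{cor-main}) is that the strongest form of \eqref{equ-LH} holds below this degree:
\begin{equation}\label{equ-main}
H_A^{(d)}(j)\le H_B(j)\qquad\text{for all } j<\ord A.
\end{equation}
No assumption is made on the fiber $B/\m B$, on the characteristic or on the residue fields. In particular, the question of Lech and Hironaka has a positive answer, in all degrees, when $A$ is the quotient of a regular local ring by a power of its maximal ideal.

We deduce \eqref{equ-main} from a finite order version of the dimension formula for flat maps (Theorem \ref{th-main}). If $(R,\m)$ is any local ring of dimension $\delta\ge1$, and $B$ is a local ring of dimension $d$ which is flat over $R/\m^{j+1}$, then
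\begin{equation}\label{equ-finite-order}
H_B(j)\ge\binom{j+\delta+d-1}{j}.
\end{equation}
For a ring that is flat over $R$ itself, this follows at once from its dimension. The difficulty is that a flat family over $R/\m^{j+1}$ need not extend to $R$, or even to the next order.

In characteristic zero we can also reach degrees beyond the order. Suppose $A$ is the quotient of a polynomial ring by the monomials whose exponents lie on or above a simplex with vertices on the coordinate axes. For instance, the ideal can be the integral closure of $(t_1^{n_1},\ldots,t_r^{n_r})$. Then \eqref{equ-LH} holds with $i=1$, for all $j$ and all flat extensions of $A$ (Theorem \ref{th-simplex}). For any local ring containing $\mathbb{Q}$, this bounds the Hilbert--Samuel functions of its flat extensions from below by the number of integral points under a simplex supporting its Newton polyhedron (Remark \ref{rem-Newton}).

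The proof of \eqref{equ-finite-order} has two parts. Take a divisorial valuation of $R$, with valuation ring $V$. After base change, $B$ gives a flat algebra over a quotient $V/\pi V$. We first show that this algebra has a point with values in $W/\pi W$, for some discrete valuation ring $W\supset V$ (Corollary \ref{cor-lift}). It is essential that the modulus $\pi$ stays the same. If there were no such point, a free resolution of the algebra would become contractible on a blow-up, up to errors small enough to be ignored, and an Euler characteristic computation would show that the algebra has length zero. In the second part we blow up repeatedly along the valuation of $W$. The Hilbert function does not increase, and the modulus $\pi$ is exactly large enough for the process to reach a center of dimension at least $\delta-1$.

Our starting point was the work of Kaveh and Khovanskii \cite{KK}, where a valuation turns colengths of ideals into counts of integral points, and multiplicities into covolumes. Here the valuation has to be constructed from a ring that may be Artinian, and the counts are needed in each degree.

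The earlier results on \eqref{equ-LH} in degrees $j\ge2$ that we know of restrict the closed fiber. Complete intersection fibers go back to Lech \cite{Lech64}. B. Herzog \cite{Herzog90, Herzog94} treated further classes of fibers by deformation theory, and Richter \cite{Richter} treated Artinian fibers whose tangent cone is defined by quadratic monomials. Larfeldt and Lech \cite{LL} related the problem to the behavior of Hilbert functions under localization; see Corollary \ref{cor-localization}. For work on $e(A)\le e(B)$ preceding \cite{OpenAI}, see \cite{Ma, Meng}.

Several tools below are borrowed. Theorem \ref{th-integral} is an integral closure analogue of a theorem of Shamash \cite{Shamash}. For powers of the maximal ideal it is related to the bounds on Loewy lengths in \cite{Puthenpurakal, KCP}. Its proof combines Jouanolou's affine bundle \cite{Jouanolou}, Quillen's homotopy invariance \cite{Quillen} and the operator $\partial+c$ familiar from Whitehead torsion. Euler characteristics on a blow-up are also used in \cite{OpenAI}, although we need no result of that paper. The second part of the proof follows the method of Bennett, Hironaka and Singh \cite{Bennett, Hironaka, Singh}.

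We do not solve the Lech--Hironaka problem in general. Remark \ref{rem-limit} explains where the method stops.

The paper is arranged as follows. Section \ref{sec-Hilbert} collects known facts about Hilbert functions. Section \ref{sec-lattices} defines an index for matrices that are invertible away from a closed subscheme, and Section \ref{sec-valuations} uses it to construct valuations on flat algebras. Section \ref{sec-transforms} converts such a valuation into a bound for the Hilbert function. Monomial base rings are treated in Section \ref{sec-monomial}, and the main results are proved in Section \ref{sec-main}.

\section{Hilbert functions of local rings}\label{sec-Hilbert}

Inequalities between functions are understood pointwise. An inequality which holds on $\{0,\ldots,j\}$ still holds there after taking sum transforms. Passing to a quotient ring does not increase $H_R$. If $k$ is a field and $r\ge1$, then $H_k^{(r)}(j)=\binom{j+r-1}{j}$, which is the Hilbert function of a regular local ring of dimension $r$.

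\begin{Def}
Let $A$ be a local ring and write its completion as $Q/J$, where $(Q,\m_Q)$ is a regular local ring and $J\subset\m_Q^2$. The {\it order} $\ord A$ is the largest $N$ with $J\subset\m_Q^N$, and is $\infty$ if $J=0$. Equivalently, it is the least $N$ with $H_A(N)\ne H_Q(N)$.
\end{Def}

\begin{Prop}\label{prop-section}
If $(R,\m)$ is a local ring and $x\in\m$, then $H_R\le H^{(1)}_{R/xR}$.
\end{Prop}
\begin{proof}
The kernel and cokernel of multiplication by $x$ on $R/\m^{j+1}$ have the same length. The kernel contains $\m^j/\m^{j+1}$, and the cokernel has length $H^{(1)}_{R/xR}(j)$.
\end{proof}

We will use Bennett's inequality in the strong form due to Singh (\cite{Bennett, Singh}; see also \cite[\S 30]{HIO}).

\begin{Th}[Bennett, Singh]\label{th-Bennett}
Let $R$ be an excellent local ring, $\p$ a prime ideal and $n=\dim R/\p$. Then $H_R\ge H^{(n)}_{R_\p}$.
\end{Th}

\begin{Cor}\label{cor-Artinian}
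Let $A$ be an Artinian local ring, $A\to B$ a flat local homomorphism and $d=\dim B$. There is an Artinian local ring $B_0$, flat over $A$, with $H_B\ge H^{(d)}_{B_0}$.
\end{Cor}
\begin{proof}
Localize the completion $\widehat B$ at a minimal prime $\q$ with $\dim\widehat B/\q=d$.
\end{proof}

\section{Lattices and the index of a matrix}\label{sec-lattices}

Let $X$ be a Noetherian scheme, $D\subset X$ a closed subscheme and $\jmath:U\to X$ the inclusion of its complement. By d\'evissage, the Grothendieck group of coherent sheaves on $X$ supported on $D$ is the Grothendieck group $G_0(D)$ of coherent sheaves on $D$.

\begin{Def}
A {\it lattice} in a coherent sheaf $\F$ on $U$ is a coherent subsheaf $L\subset\jmath_*\F$ whose restriction to $U$ is $\F$. The {\it relative index} of two lattices is
$$[L:L']=[L/L'']-[L'/L'']\in G_0(D),$$
where $L''$ is any lattice contained in both.
\end{Def}

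Lattices exist, and the relative index does not depend on $L''$. It is invariant under isomorphisms of sheaves on $U$, and $[L_1:L_3]=[L_1:L_2]+[L_2:L_3]$. Given an exact sequence $0\to\F'\to\F\to\F''\to0$, a lattice in $\F$ induces a lattice in $\F'$ by intersection and a lattice in $\F''$ by projection. By the snake lemma, the relative index of two lattices in $\F$ is the sum of the relative indices of the induced lattices.

Fix nonnegative integers $b_0,\ldots,b_s$ with $\sum(-1)^ib_i=0$. For a sheaf $L$ write $L_i=L^{\oplus b_i}$, and let $L_\ev$ and $L_\odd$ be the sums of the $L_i$ over even and odd $i$. Let $\alpha:(\O_U)_\odd\to(\O_U)_\ev$ be an isomorphism. It induces an isomorphism $\F_\odd\to\F_\ev$ for every coherent sheaf $\F$ on $U$.

\begin{Def}
The {\it index of $\alpha$ on $\F$} is
$$\iota(\F)=[L_\ev:\alpha(L_\odd)]\in G_0(D),$$
where $L$ is a lattice in $\F$.
\end{Def}

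Since $L_\ev$ and $L_\odd$ have the same number of summands, $\iota(\F)$ does not depend on $L$. By the remark on induced lattices, $\iota$ is additive on exact sequences of coherent sheaves on $U$.

\begin{Prop}\label{prop-torsion}
Let $L$ be a lattice in $\F$. Suppose $\partial$ makes $L_\bullet$ a complex, and that $c:\F_i\to\F_{i+1}$ are maps with $\partial c+c\partial=1$ and $c^2=0$. If $\alpha$ acts on $\F_\odd$ as $\partial+c$, then
$$\iota(\F)=\sum_i(-1)^i[H_i(L_\bullet)].$$
\end{Prop}
\begin{proof}
Let $\Z_i\subset\F_i$ be the kernel of $\partial$. Then $\F_i=\Z_i\oplus c\Z_{i-1}$, and $c:\Z_{i-1}\to c\Z_{i-1}$ is an isomorphism with inverse $\partial$. The cycles $Z_i$ and the boundaries $B_i$ of $L_\bullet$ are lattices in $\Z_i$. Put $L'_i=Z_i\oplus cB_{i-1}$. In the exact sequence
$$0\to\Z_i\to\F_i\to\Z_{i-1}\to0,$$
both $L_i$ and $L'_i$ induce the lattices $Z_i$ and $B_{i-1}$. Hence $[L_i:L'_i]=0$, and so $\iota(\F)=[L'_\ev:\alpha(L'_\odd)]$. Now
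$$L'_\ev=\bigoplus_{i\ \odd}(Z_{i-1}\oplus cB_i),\qquad \alpha(L'_\odd)=\bigoplus_{i\ \odd}(B_{i-1}\oplus cZ_i).$$
Their relative index is the sum over odd $i$ of $[Z_{i-1}/B_{i-1}]-[Z_i/B_i]$.
\end{proof}

\section{Valuations on flat algebras}\label{sec-valuations}

Let $(T,\n)$ be a local domain, $I$ a proper ideal and $0\ne g\in I$. By \cite{Shamash}, if $g\in\n I$ then $T/I$ has infinite projective dimension over $T/gT$. We need the same conclusion when $g$ is smaller than $I$ only in the sense of valuations.

\begin{Th}\label{th-integral}
Let $(T,\n)$ be a local domain, $I$ an $\n$-primary ideal and $0\ne g\in I$. If $T/I$ has finite projective dimension over $R=T/gT$, then $g^n\notin I^{n+1}$ for all $n\ge1$.
\end{Th}
\begin{proof}
If $R$ is Artinian then $T/I$ is free over $R$. So $I=gT$ and the claim is clear. Assume that $\dim R\ge1$ and, for a contradiction, that $g^n\in I^{n+1}$. Let $f_0,\ldots,f_m$ generate $I$.

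\smallskip
{\it Step 1: a resolution with homotopies.} There is a finite free resolution $(G,\partial)$ of $T/I$ over $R$, with maps $h_0,\ldots,h_m$ of degree $1$, such that
\begin{equation}\label{equ-homotopies}
\partial^2=0,\qquad \partial h_i+h_i\partial=f_i,\qquad h_i^2=0,\qquad h_ih_l+h_lh_i=0.
\end{equation}
The construction is standard (cf. \cite[\S 2.2]{Avramov}). Take a semifree resolution $P$ of $T/I$ over the Koszul algebra $K(f_0,\ldots,f_m;R)$, with finitely many generators in each degree. Let $s$ be the projective dimension of $T/I$, and divide $P$ by the differential graded submodule $P_{>s}+\partial P_{s+1}$. The top term of the quotient $G$ is an $s$-th syzygy, so it is free. The $h_i$ are the multiplications by the Koszul generators.

Let $b_i$ be the rank of $G_i$. Localizing at a minimal prime of $R$ gives $\sum(-1)^ib_i=0$. Lift $\partial$ and the $h_i$ to matrices over $T$, denoted by the same letters. The relations \eqref{equ-homotopies} then hold modulo $g$.

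\smallskip
{\it Step 2: an invertible matrix.} Let $Y\to\Spec T$ be the blow-up of $I$, with exceptional divisor $E$. The $f_i$ define a surjection $\O_Y^{m+1}\to I\O_Y$ onto a line bundle. Let $p:X\to Y$ be the scheme of splittings of this surjection. It is a torsor under a vector bundle, so it is locally a product with an affine space. Put $D=p^{-1}(E)$. The universal splitting gives regular functions $a_0,\ldots,a_m$ on $X\setminus D$ such that $\sum a_if_i=1$, and such that $fa_i$ is regular on $X$ for every $f\in I$.

On $X\setminus D$ define $c=\sum a_ih_i$ and $\alpha=\partial+c$. By \eqref{equ-homotopies},
$$\alpha^2=1+g\Big(\theta+\sum_i a_i\theta_i+\sum_{i\le l}a_ia_l\theta_{il}\Big),$$
where $\theta$, $\theta_i$, $\theta_{il}$ are matrices over $T$ of degrees $-2$, $0$, $2$. Consider an open set of $X$ on which $f\in I$ generates $I\O_X$, and let $\Delta$ act in degree $i$ as multiplication by $f^{\lfloor i/2\rfloor}$. Conjugation by $\Delta$ multiplies a map of degree $2e$ by $f^e$. Hence
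$$\Delta\alpha^2\Delta^{-1}=1+\frac gf\Big(\theta+\sum_i(fa_i)\theta_i+\sum_{i\le l}(fa_i)(fa_l)\theta_{il}\Big).$$
All entries on the right are regular. Moreover $(g/f)^n$ is divisible by $f$, so $g/f$ vanishes at every point of $D$. Therefore $\det\alpha^2$ is a regular function on $X$ which takes the value $1$ at every point of $D$.

Let $X^\circ\supset D$ be the open set where this function does not vanish, and put $U=X^\circ\setminus D$. On $U$, the matrix $\alpha$ is an isomorphism from the odd part to the even part. We apply Section \ref{sec-lattices} to $D\subset X^\circ$.

\smallskip
{\it Step 3: two computations of the index.} The exact sequence
$$0\to\O_U\xrightarrow{\ g\ }\O_U\to\O_U/g\O_U\to0$$
shows that $\iota(\O_U/g\O_U)=0$.

Let $Y_0\subset Y$ be the schematic closure of the punctured spectrum of $R$. As $p$ is flat, $p^*\O_{Y_0}$ restricted to $X^\circ$ is a lattice in $\O_U/g\O_U$. Modulo $g$ we have $\partial^2=0$, $c^2=0$ and $\partial c+c\partial=1$. Proposition \ref{prop-torsion} and the flatness of $p$ give
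$$0=\iota(\O_U/g\O_U)=p^*\sum_i(-1)^i[H_i(G\otimes_R\O_{Y_0})].$$
Since $D\to E$ is flat and its fibers are affine spaces, the map $p^*:G_0(E)\to G_0(D)$ is an isomorphism \cite[\S 7, Proposition 4.1]{Quillen}. So the sum on the right is zero in $G_0(E)$.

The scheme $E$ is projective over the Artinian ring $T/I$, so we can take Euler characteristics, measured by length. The two hypercohomology spectral sequences of $G\otimes_R\O_{Y_0}$ give
\begin{equation}\label{equ-chi}
\sum_q(-1)^q\chi\big(G\otimes_RH^q(Y_0,\O_{Y_0})\big)=0.
\end{equation}
The map $Y_0\to\Spec R$ is proper and is an isomorphism away from the closed point. Thus $H^q(Y_0,\O_{Y_0})$ has finite length for $q>0$, and so do the kernel and cokernel of $R\to H^0(Y_0,\O_{Y_0})$. For a module $N$ of finite length,
$$\chi(G\otimes N)=\len(N)\sum_i(-1)^ib_i=0.$$
So the left side of \eqref{equ-chi} equals $\chi(G)=\len(T/I)$, which is positive. This is the required contradiction.
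\end{proof}

We now apply this to flat algebras. We write $k_R$ for the residue field of a local ring $R$.

\begin{Cor}\label{cor-lift}
Let $V$ be a discrete valuation ring and $\pi$ a nonzero element of its maximal ideal. Let $C$ be an Artinian local ring which is flat over $V/\pi V$. Then there are a discrete valuation ring $W$ dominating $V$ and a $V$-algebra homomorphism $C\to W/\pi W$.
\end{Cor}
\begin{proof}
By \cite[Theorem 1.1]{AFH}, the map $V\to C$ factors as $V\to T\to C$, where $V\to T$ is flat and local with regular closed fiber and $T\to C$ is surjective. In particular $T$ is regular. Write $C=T/I$.

Both $C$ and $T/\pi T$ are flat over $V/\pi V$. Hence a minimal free resolution of $C$ over $T/\pi T$ remains exact after tensoring with $k_V$. It becomes a minimal resolution over the regular closed fiber, so it is finite. By Theorem \ref{th-integral}, the $I$-adic order of $\pi^n$ is exactly $n$ for every $n$.

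By Rees's valuation theorem \cite[Chapter 10]{HS}, the limit of this order divided by $n$ is the minimum of $w(\pi)/w(I)$ over the finitely many Rees valuations $w$ of $I$. These valuations are discrete and are centered at the maximal ideal of $T$. So $w(\pi)=w(I)$ for one of them, and its valuation ring $W$ satisfies $IW=\pi W$.
\end{proof}

\begin{Cor}\label{cor-extension}
Let $A\to B$ be a flat homomorphism of Artinian local rings. Let $V$ and $\pi$ be as above, and let $A\to V/\pi V$ be a homomorphism such that $k_V$ is finitely generated over $k_A$. Then there are a complete discrete valuation ring $W$ dominating $V$ and an $A$-algebra homomorphism $B\to W/\pi W$ with the following property: elements of $k_V$ which are algebraically independent over $k_A$ are algebraically independent over $k_B$ in $k_W$.
\end{Cor}
\begin{proof}
The ring $B'=B\otimes_AV/\pi V$ is flat over $V/\pi V$. Its quotient by a finitely generated nilpotent ideal is the Noetherian ring $k_B\otimes_{k_A}k_V$, so $B'$ is Noetherian. Let $\q$ be a minimal prime of $B'$. Apply Corollary \ref{cor-lift} to $C=B'_\q$ and complete $W$.

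If $u=(u_1,\ldots,u_n)$ is algebraically independent over $k_A$, then $k_B\otimes_{k_A}k_V$ is flat over the domain $k_B[u]$. Its minimal primes therefore contract to zero in $k_B[u]$. So $u$ is algebraically independent over $k_B$ in $k_C\subset k_W$.
\end{proof}

\section{Quadratic transforms along a valuation}\label{sec-transforms}

In this section we show that a homomorphism as in Corollary \ref{cor-extension} forces the Hilbert function to be large. We first need a version of the semicontinuity theorem for blow-ups that involves only the equations of order at most $j$.

\begin{Prop}\label{prop-blowup}
Let $(T,\n)$ be a local domain, $I$ an ideal, $0\ne x\in\n$ and $j\ge1$. Let $T'$ be the localization of $T[\n/x]$ at a prime containing $x$, and let $\delta$ be the transcendence degree of $k_{T'}$ over $k_T$. Suppose that
$$I'=x^{-j}(I\cap\n^j)T'$$
is a proper ideal. Then on $\{0,\ldots,j\}$ we have
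$$H_{T/I}\ \ge\ H^{(\delta+1)}_{T'/(I',x)}\ \ge\ H^{(\delta)}_{T'/I'}.$$
\end{Prop}
\begin{proof}
Let $S$ be the quotient of $\gr_\n T$ by the initial forms of degree at most $j$ of the elements of $I$. Its Hilbert function agrees with $H_{T/I}$ up to degree $j$.

Let $\bar x$ be the class of $x$ in $\n/\n^2$. The ring $T[\n/x]/(x)$ is the degree zero part of $(\gr_\n T)[1/\bar x]$. The image of $I'$ is generated by the fractions $\phi/\bar x^j$, where $\phi$ runs over the initial forms of degree $j$ of $I$. These include the fractions $\phi/\bar x^{\nu}$ with $\phi$ an initial form of degree $\nu\le j$, as one sees by multiplying by $\bar x^{j-\nu}$. Hence $T'/(I',x)$ is the local ring $\O$ of $\Proj S$ at a homogeneous prime $\p$ with $\dim S/\p=\delta+1$.

The ring $S_\p$ is the localization of $\O[\bar x]$ at the extension of the maximal ideal of $\O$, so it has the same Hilbert function as $\O$. The first inequality is now Theorem \ref{th-Bennett} for the local ring of $S$ at its vertex. The second follows from Proposition \ref{prop-section}.
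\end{proof}

\begin{Th}\label{th-valuation-bound}
Let $B$ be an Artinian local ring, $(W,w)$ a complete discrete valuation ring and $j\ge1$. Let $\tau_1,\ldots,\tau_r\in W$ be elements of the same value $a$, with $0<a<\infty$. Suppose there is a homomorphism
$$B\to W/\tau_1^{j+1}W$$
whose image contains the classes of the $\tau_i$, and that the residues of $\tau_2/\tau_1,\ldots,\tau_r/\tau_1$ are algebraically independent over $k_B$. Then
$$H_B(i)\ge\binom{i+r-1}{i}\qquad\text{for all } i\le j.$$
\end{Th}
\begin{proof}
Let $p\ge0$ be the characteristic of $k_B$. Write $B=T_0/I_0$, where $T_0$ is a power series ring over $k_B$ if $p=0$, and over a Cohen ring of $k_B$ if $p>0$. The ring $T_0$ is formally smooth over $\mathbb{Z}_{(p)}$ for its adic topology \cite[\S\S 28--29]{Matsumura}. So the given homomorphism lifts to a local homomorphism $T_0\to W$. We write $w$ also for the induced function on $T_0$. Then $w(I_0)>ja$.

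Choose $t_1,\ldots,t_r\in T_0$ mapping to $\tau_1,\ldots,\tau_r$ modulo $\tau_1^{j+1}$. They have value $a$, and the ratios of their images have the same residues as the ratios of the $\tau_i$.

We construct local domains $(T_e,\n_e)$ with local homomorphisms to $W$, ideals $I_e\subset T_e$ and integers $a_e\ge0$, starting from $a_0=a$. They will satisfy:
\begin{itemize}
\item[(i)] $w(I_e)>ja_e$.
\item[(ii)] The elements $t_i/(x_0\cdots x_{e-1})$ lie in $T_e$ and have value $a_e$. Here $x_0,\ldots,x_{e-1}$ are the elements chosen in the previous steps.
\end{itemize}
Suppose $a_e>0$. Choose $x_e\in\n_e$ of least value. By (ii), $0<w(x_e)\le a_e$. The homomorphism to $W$ extends to $T_e[\n_e/x_e]$. Let $T_{e+1}$ be the localization of this ring at the preimage of the maximal ideal of $W$, and put
$$I_{e+1}=x_e^{-j}(I_e\cap\n_e^j)T_{e+1},\qquad a_{e+1}=a_e-w(x_e).$$
Both (i) and (ii) are preserved. By (i), the ideal $I_{e+1}$ is proper.

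The $a_e$ decrease strictly, so $a_n=0$ for some $n\ge1$. By (ii), the ratios $t_i/t_1$ are then units of $T_n$. Hence the transcendence degree $\delta$ of $k_{T_n}$ over $k_B$ is at least $r-1$.

Apply Proposition \ref{prop-blowup} to each of the $n$ steps, using only its first inequality in the last step. Transcendence degrees add in towers, so on $\{0,\ldots,j\}$ we obtain
$$H_B\ \ge\ H^{(\delta+1)}_{T_n/(I_n,x_{n-1})}\ \ge\ H^{(r)}_{k_{T_n}}.$$
The last function is $\binom{i+r-1}{i}$.
\end{proof}

\section{Monomial base rings and Newton simplices}\label{sec-monomial}

In characteristic zero the blow-ups can be replaced by a Taylor expansion. This allows the variables to have different weights.

Let $a=(a_1,\ldots,a_r)$ be a vector of positive integers and $\lambda$ a positive integer. Consider the convex region
$$\Gamma=\{\alpha\in\mathbb{R}^r_{\ge0}\mid\langle a,\alpha\rangle\ge\lambda\},$$
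whose complement in the orthant is a simplex. Let $\b\subset k[t_1,\ldots,t_r]$ be the ideal spanned by the monomials with exponents in $\Gamma$, and put $A_\Gamma=k[t_1,\ldots,t_r]/\b$. Then $H^{(1)}_{A_\Gamma}(j)$ is the number of points in the set
$$\Sigma_j=\{\alpha\in\mathbb{Z}^r_{\ge0}\mid\langle a,\alpha\rangle<\lambda,\ \ \alpha_1+\cdots+\alpha_r\le j\}.$$

\begin{Th}\label{th-simplex}
Let $k$ be a field of characteristic zero, $A_\Gamma\to B$ a flat local homomorphism and $d=\dim B$. Then
$$H^{(d+1)}_{A_\Gamma}(j)\le H^{(1)}_B(j)\qquad\text{for all } j.$$
\end{Th}
\begin{proof}
By Corollary \ref{cor-Artinian} we may assume that $(B,\n)$ is Artinian. Let $u_1,\ldots,u_r,\pi$ be variables and $V=k(u_1,\ldots,u_r)[\pi]_{(\pi)}$. The rule $t_i\mapsto u_i\pi^{a_i}$ defines a homomorphism $A_\Gamma\to V/\pi^\lambda V$. Corollary \ref{cor-extension} extends it to $B\to W/\pi^\lambda W$, where the residues of the $u_i$ are algebraically independent over $k_B$.

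Choose a coefficient field $K$ of $B$. Write $B=K[z_1,\ldots,z_n]/I$, where the $z_i$ map into $\n$ and $z_i$ maps to $t_i$ for $i\le r$. As $K$ is formally smooth over $\mathbb{Q}$, our homomorphism lifts to $\psi:K[z]\to W$ with
$$\psi(z_i)=u_i\pi^{a_i}\quad(i\le r),\qquad \psi(I)\subset\pi^\lambda W.$$
The subfield $K(u_1,\ldots,u_r)$ of $W$ lies in a coefficient field $\kappa$. After a finite extension of $\kappa$ we may assume that $W=\kappa[[\varpi]]$ and $\pi=\varpi^e$.

Fix $j$. Let $N$ be the quotient of $\kappa[y_1,\ldots,y_r]$ by the monomials with exponents outside $\Sigma_j$, and let $M=N[[\varpi]]$. This is a free $W$-module with basis $y^\alpha$, $\alpha\in\Sigma_j$. The field $\kappa$ is separable over $K(u_1,\ldots,u_r)$. So there is a $K$-algebra homomorphism $\rho:\kappa\to N$ which is the identity modulo $(y)$ and sends $u_i$ to $u_i+y_i$. Applying it to coefficients gives $\rho:W\to M$ with $\rho(\varpi)=\varpi$. Put $\phi=\rho\circ\psi$, and let
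$$\Lambda=W[\phi(z_1),\ldots,\phi(z_n)]\subset M.$$

The algebra $\Lambda$ contains $\phi(z_i)-\psi(z_i)$ for all $i$, and for $i\le r$ this element is $\pi^{a_i}y_i$. Hence $\Lambda$ contains $\pi^{\langle a,\alpha\rangle}y^\alpha$ for all $\alpha\in\Sigma_j$. It follows that $\Lambda$ is free of rank $\#\Sigma_j$ over $W$. Since $\langle a,\alpha\rangle<\lambda$ on $\Sigma_j$, it also follows that
$$\phi(I)\subset\pi^\lambda M\subset\varpi\Lambda.$$
So $\phi$ induces a surjection $\kappa\otimes_KB\to\Lambda/\varpi\Lambda$.

Each $\psi(z_i)$ lies in $\varpi W$. Thus $\phi(z_i)$ is congruent modulo $\varpi\Lambda$ to $\phi(z_i)-\psi(z_i)$, which lies in $\Lambda\cap(y)M$. Any product of $j+1$ elements of $(y)M$ is zero. So the surjection kills $\n^{j+1}$, and $\dim_KB/\n^{j+1}\ge\#\Sigma_j$.
\end{proof}

\begin{Rem}\label{rem-Newton}
Let $A$ be any local ring containing $\mathbb{Q}$, with completion $k[[t_1,\ldots,t_r]]/J$. If the Newton polyhedron of $J$ in these coordinates lies in $\Gamma$, then $A_\Gamma$ is a quotient of $A$. By base change, every flat local extension $B$ of $A$ with fiber of dimension $d$ satisfies $H^{(1)}_B\ge H^{(d+1)}_{A_\Gamma}$.
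\end{Rem}

\section{Main results}\label{sec-main}

We now return to arbitrary characteristic.

\begin{Th}\label{th-main}
Let $(R,\m)$ be a local ring of dimension $\delta\ge1$ and let $j\ge1$. Let $R/\m^{j+1}\to B$ be a flat local homomorphism and $d=\dim B$. Then
$$H_B(i)\ge\binom{i+\delta+d-1}{i}\qquad\text{for all } i\le j.$$
\end{Th}
\begin{proof}
Choose a prime $\p$ of $R$ with $\dim R/\p=\delta$. Replacing $R$ by $R/\p$ and $B$ by $B/\p B$ preserves flatness and both dimensions, and does not increase $H_B$. So we may assume that $R$ is a domain. By Corollary \ref{cor-Artinian} we may also assume that $B$ is Artinian.

The exceptional divisor $\Proj\gr_\m R$ of the blow-up of $\m$ has a component of dimension $\delta-1$. The local ring of the blow-up at the generic point of this component is a one-dimensional domain. By the Krull--Akizuki theorem it is dominated by a discrete valuation ring $V$, with a finite extension of residue fields.

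Choose $t_1\in\m$ generating $\m\O$ at that generic point, so that $\m V=t_1V$. The function field of the component is generated over $k_R$ by the residues of the elements $t/t_1$ with $t\in\m$. So there are $t_2,\ldots,t_\delta\in\m$ such that the residues of $t_2/t_1,\ldots,t_\delta/t_1$ are algebraically independent over $k_R$. In particular all the $t_i$ have the same value.

Apply Corollary \ref{cor-extension} to $R/\m^{j+1}\to V/t_1^{j+1}V$. We obtain a homomorphism $B\to W/t_1^{j+1}W$ whose image contains the classes of the $t_i$, and the residues of $t_2/t_1,\ldots,t_\delta/t_1$ are algebraically independent over $k_B$. Theorem \ref{th-valuation-bound} completes the proof.
\end{proof}

\begin{Cor}[Lech--Hironaka inequality below the order]\label{cor-main}
Let $(A,\m)\to B$ be a flat local homomorphism and $d=\dim B/\m B$. Then
$$H_A^{(d+i)}(j)\le H_B^{(i)}(j)\qquad\text{for all } i\ge0 \text{ and all } j<\ord A.$$
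If $A$ is the quotient of a regular local ring by a power of its maximal ideal, then $H_A^{(d+i)}\le H_B^{(i)}$ in all degrees, for every $i\ge0$.
\end{Cor}
\begin{proof}
It is enough to treat $i=0$. Let $r$ be the embedding dimension of $A$. If $r=0$, then $A$ is a field and Corollary \ref{cor-Artinian} applies. Otherwise let $1\le j<\ord A$. Then $A/\m^{j+1}\cong Q/\m_Q^{j+1}$ for a regular local ring $Q$ of dimension $r$. The ring $B/\m^{j+1}B$ is flat over it and has dimension $d$. By Theorem \ref{th-main},
$$H_B(j)\ge H_{B/\m^{j+1}B}(j)\ge\binom{j+r+d-1}{j}=H_A^{(d)}(j).$$

For the last assertion, Corollary \ref{cor-Artinian} reduces us to $d=0$. In that case it remains to note that $H_A(j)=0$ for $j\ge\ord A$.
\end{proof}

Theorem \ref{th-main} also gives information in degrees beyond the order.

\begin{Cor}
Let $A$ be the localization of a standard graded algebra $k[t_1,\ldots,t_r]/J$ at its vertex. Suppose that the forms of degree at most $j$ in $J$ define a cone of dimension $\delta\ge1$. Then every flat local extension $B$ of $A$, with fiber of dimension $d$, satisfies $H_B(j)\ge\binom{j+\delta+d-1}{j}$.
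\end{Cor}
\begin{proof}
If $R$ is the local ring of that cone at its vertex, then $R/\m_R^{j+1}=A/\m_A^{j+1}$.
\end{proof}

In the range of Corollary \ref{cor-main}, the hypothesis of excellence can be dropped from Theorem \ref{th-Bennett}.

\begin{Cor}\label{cor-localization}
Let $R$ be any local ring, $\p$ a prime ideal and $n=\dim R/\p$. Then $H_R(j)\ge H^{(n)}_{R_\p}(j)$ for all $j<\ord R_\p$.
\end{Cor}
\begin{proof}
Choose a minimal prime $\q$ over $\p\widehat R$ with $\dim\widehat R/\q=n$. Theorem \ref{th-Bennett} gives $H_R\ge H^{(n)}_{\widehat R_\q}$. Now apply Corollary \ref{cor-main} to the flat homomorphism $R_\p\to\widehat R_\q$, whose fiber is Artinian.
\end{proof}

\begin{Rem}\label{rem-limit}
Valuations cannot distinguish an ideal from its integral closure, and this limits the method. For example, let
$$A=k[u_1,\ldots,u_n,v_1,\ldots,v_n]/\big((u_1,\ldots,u_n)^2+(v_1,\ldots,v_n)^2\big).$$
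Here $\ord A=2$ and $H_A(2)=n^2$. But each product $u_iv_l$ is integral over the defining ideal, so every homomorphism from $A$ to a quotient of a discrete valuation ring kills $\m^2$. We do not know whether \eqref{equ-LH} holds with $i=1$ and $j=2$ for all flat extensions of these rings.
\end{Rem}

\end{document}
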